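# A short proof of local identifiability for the K-SVD criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnass proved that a unit norm tight frame is a local optimum of the expected K-SVD criterion, and that with high probability the empirical criterion has a local optimum nearby. We give a short, self-contained proof of both theorems, with their original hypotheses and constants. For the finite sample theorem we work in a ball where no signal changes its optimal support. There a covariance identity and Markov's inequality on a net suffice. The proof also removes one hypothesis and improves the error rate from about $N^{-1/4}$ to $\sqrt{\log N/N}$.

## 1. Setting and known results

Let $\mathcal D$ be the set of real $d\times K$ matrices with unit columns, and put $\operatorname{dist}(\Psi,\Phi)=\max_i\|\psi_i-\phi_i\|$. Fix $1\le S<K$. The letter $I$ denotes an $S$-element subset of $\{1,\dots,K\}$; there are $M=\binom KS$ of them. Let $P_I(\Psi)$ be the orthogonal projection onto the range of the submatrix $\Psi_I$. For a random signal $y$ with independent copies $y_1,\dots,y_N$, put
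$$
f(\Psi,y)=\max_I\|P_I(\Psi)y\|^2,\qquad F(\Psi)=\mathbb E f(\Psi,y),\qquad F_N(\Psi)=\frac1N\sum_{n=1}^N f(\Psi,y_n).
$$

The K-SVD criterion [1] minimises $\|Y-\Psi X\|_F^2$ over $\Psi\in\mathcal D$ and matrices $X$ with $S$-sparse columns, where $Y=(y_1,\dots,y_N)$. The minimum over $X$ is $\|Y\|_F^2-NF_N(\Psi)$. So a local maximiser of $F_N$, together with its optimal coefficients, is a local minimiser of the criterion.

Throughout we use the model of Schnass [2], namely $y=\Phi x+r$ with the following properties.

**(H1)** $\Phi\in\mathcal D$ is a tight frame: $\Phi\Phi^\top=A\,\mathrm{Id}$, where $A=K/d\ge1$. We write $P_I=P_I(\Phi)$.

**(H2)** $x$ is a random unit vector whose law is invariant under permutations and sign changes of the coordinates. The noise $r$ is independent of $x$, with $\|r\|\le\rho_{\max}$, $\mathbb Er=0$ and $\mathbb Err^\top=\rho^2\mathrm{Id}$.

**(H3)** There is $\kappa>0$ such that, almost surely, if $J$ indexes $S$ largest entries of $x$ in absolute value, then
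$$
\|P_J\Phi x\|\ge\|P_I\Phi x\|+2\kappa+2\rho_{\max}\qquad\text{for all }I\ne J.
$$

In [2] the independence assumptions are implicit, and (H3) is imposed on all signed permutations of $x$, which is equivalent by symmetry. The set $J$ is unique by (H3) and uniformly distributed by (H2). Define
$$
\theta=\min_I\sigma_{\min}(\Phi_I),\qquad g=\mathbb E\|x_J\|^2,\qquad \lambda=\frac gS-\frac{1-g}{K-S},\qquad A_r=(\sqrt A+\rho_{\max})^2,
$$
where $\sigma_{\min}(U)=\min_{\|a\|=1}\|Ua\|$. In the notation of [2], $\theta^2=1-\delta_S$ and $\lambda=\bar\lambda_S$. Clearly $\theta\le1$, $\lambda\le1/S$ and $\|y\|^2\le A_r$.

Also $\theta>0$. Otherwise some $\Phi_I$ has a redundant column. Exchanging it for a column outside $I$ does not shrink the span, which contradicts (H3) on the event $J=I$.

The theorems to be proved involve the radius
$$
R(t)=\frac{\kappa\theta}{\sqrt{9S/2}\,\bigl(1+4\sqrt{\log t}\bigr)}.
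$$

**Theorem A** (finite sample theorem, [2, Theorem 4.1]). *Suppose that $C_S:=1-S/(d\theta^2)>0$, that $0<q<1/4$, and that*
$$
2N^{-q}+N^{-2q}\le R\Bigl(\frac{135A_rKM}{\kappa\lambda C_SS\theta^2}\Bigr).
$$
*Then $F_N$ has a local maximiser within distance $2N^{-q}$ of $\Phi$, except with probability at most*
$$
\Bigl(\frac{NKA_r}{2\lambda SC_S}\Bigr)^{Kd}\exp\Bigl(-\frac{N^{1-4q}\lambda^2S^2C_S^2}{4K^2A_r^2}\Bigr).
$$

**Theorem B** (asymptotic theorem, [2, Theorem 3.4]). *Let $\Lambda_0=60A_rM^2/(\kappa\lambda\theta^2)$. If $0<\operatorname{dist}(\Psi,\Phi)\le R(\Lambda_0)$, then $F(\Psi)<F(\Phi)$.*

The two noiseless theorems of [2] are contained in the case $\rho_{\max}=0$ of Theorem B.

I know of no proof of these results other than the original. Later work treats other criteria [3, 4], or algorithms and recovery for exactly sparse signals [5, 6].

## 2. What is new

We prove the following two statements under (H1)–(H3) alone, and deduce Theorems A and B from them. Put
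$$
\varepsilon_0=\frac{\kappa\theta}{\sqrt{2SA}},\qquad \varepsilon_1=\frac{\kappa\theta}{\sqrt{8S\log\Lambda}},\qquad \Lambda=\frac{8dMA_r}{\lambda\theta^2\kappa^2}.
$$

**Theorem 1.** *Let $N\ge3$ and $0<\varepsilon\le\varepsilon_0$. Then $F_N$ has a local maximiser within distance $\varepsilon$ of $\Phi$, except with probability at most*
$$
3N^{Kd}\exp\Bigl(-\frac{N\lambda^2\theta^4\kappa^2\varepsilon^2}{6KA_r^2}\Bigr).
$$

**Theorem 2.** *If $0<\operatorname{dist}(\Psi,\Phi)\le\max(\varepsilon_0,\varepsilon_1)$, then $F(\Psi)<F(\Phi)$.*

Theorem 1 does not assume $C_S>0$. With failure probability at most $N^{-Kd}$ it gives the error bound
$$
\varepsilon=\frac{4KA_r}{\lambda\theta^2\kappa}\sqrt{\frac{d\log N}N},
$$
as soon as this is at most $\varepsilon_0$. Up to the logarithm, this is the rate $N^{-1/2}$ seen in the experiments of [2]. With the other parameters fixed and logarithms ignored, the sample size drops from $K^3d\,\varepsilon^{-4}$ to $K^2d\,\varepsilon^{-2}$.

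**Comparison with the original proof.** There are three simplifications.

1. *Theorem A needs no analysis of changing supports.* In [2] such changes are controlled by a tail bound of Ledoux and Talagrand for vector-valued Rademacher series and a union bound over all supports. We shrink the ball until no support changes. This costs a factor $K/d$ in the exponent of the failure probability, which a one-line variance bound more than repays. Only the radius $\varepsilon_1$ requires a tail bound for the signs, and the scalar Hoeffding inequality is enough.

2. *Projections are never expanded.* The main computation of [2] expands $P_I(\Psi)$ to second order through two nested Neumann series. We compare the mean and the variance directly with $\|P_I(\Psi)-P_I\|_F^2$.

3. *One lemma passes from spans to atoms.* In [2] this takes an induction on the support size for Theorem B, and a separate estimate requiring $C_S>0$ for Theorem A. We observe that (H3) itself keeps every atom away from the span of any $S$ others, which settles both.

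**Credit.** Identity (2) below is a conditional form of the expectation computed in [2]. The use of a net, and the idea in Section 5 that support changes are rare, also come from [2]. Gribonval, Jenatton and Bach [4] use locally stable supports for the $\ell_1$-penalised criterion. Lemma 1 is a form of Wedin's $\sin\Theta$ bound [7]. The first inequality in (4) is an instance of the curvature lemma of Vu and Lei [8]. Bounding the second moment by the mean is the Bernstein condition of learning theory [9]. Recovering atoms by intersecting spans is a classical idea; see [10]. Everything we need from these sources is proved below.

## 3. Three lemmas

For $\Psi\in\mathcal D$ write
$$
D_I=P_I(\Psi)-P_I,\qquad \Delta=\mathbb E\|D_J\|_F^2=\frac1M\sum_I\|D_I\|_F^2,
$$
$$
Z=\|P_J(\Psi)y\|^2-\|P_Jy\|^2=\langle y,D_Jy\rangle .
$$
Thus $Z$ is the change in the objective when the support is held at $J$.

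**Lemma 1.** *Let $U,U'$ be $d\times S$ matrices of rank $S$, and let $P,P'$ be the orthogonal projections onto their ranges. Then*
$$
\frac{\sigma_{\min}(U)}{\sqrt2}\,\|P-P'\|_F\le\|(\mathrm{Id}-P')U\|_F\le\|U-U'\|_F .
$$

*Proof.* We have $\|P-P'\|_F^2=2S-2\operatorname{tr}(PP')=2\|(\mathrm{Id}-P')P\|_F^2$. Since $P=UU^\dagger$ and $U^\dagger$ has operator norm $1/\sigma_{\min}(U)$, the first inequality follows. The second holds because $(\mathrm{Id}-P')U'=0$. ∎

Call $\Psi$ *near* if $\operatorname{dist}(\Psi,\Phi)\le\theta/(2\sqrt S)$. Then $\|\Psi_I-\Phi_I\|_F\le\theta/2$, so $\sigma_{\min}(\Psi_I)\ge\theta/2$ for all $I$. For near $\Psi$ and $\Psi'$, Lemma 1 and $\|y\|^2\le A_r$ give
$$
\|D_I\|_F\le\frac{\sqrt{2S}}\theta\operatorname{dist}(\Psi,\Phi),\qquad
|f(\Psi,y)-f(\Psi',y)|\le\frac{2\sqrt{2S}\,A_r}\theta\operatorname{dist}(\Psi,\Psi').\tag{1}
$$

**Lemma 2.** *For every $I$ and every orthogonal projection $P$ of rank $S$,*
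$$
\mathbb E\bigl[\|P_Iy\|^2-\|Py\|^2\bigm|J=I\bigr]=\lambda\,\|(\mathrm{Id}-P)\Phi_I\|_F^2.\tag{2}
$$
*Moreover $\lambda>0$, $\kappa\le1/2$, and*
$$
\|(\mathrm{Id}-P_I)\phi_j\|^2\ge4S\kappa^2\qquad\text{for all }j\notin I.\tag{3}
$$

*Proof.* By symmetry, $\mathbb E[xx^\top\mid J=I]$ is diagonal, with entries $g/S$ on $I$ and $b=(1-g)/(K-S)$ off $I$. Tightness gives
$$
\mathbb E[yy^\top\mid J=I]=\lambda\,\Phi_I\Phi_I^\top+(Ab+\rho^2)\,\mathrm{Id}.
$$
Multiply by $P_I-P$, which has trace zero, and take the trace. This proves (2).

For $j\notin I$, form $I'$ by replacing one element of $I$ with $j$. On the event $J=I'$, (H3) gives $\|P_{I'}y\|\ge\|P_Iy\|+2\kappa$. So (2), applied to $I'$ and $P=P_I$, yields
$$
4\kappa^2\le\lambda\|(\mathrm{Id}-P_I)\phi_j\|^2 .
$$
Since $\lambda\le1/S$, the remaining claims follow. ∎

In particular, every $\Psi$ within distance $\max(\varepsilon_0,\varepsilon_1)$ of $\Phi$ is near. For near $\Psi$ we obtain the two central estimates
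$$
\mathbb EZ\le-\tfrac12\lambda\theta^2\Delta,\qquad \mathbb EZ^2\le A_r^2\Delta.\tag{4}
$$
The first is (2) with $P=P_I(\Psi)$, followed by Lemma 1. The second holds because $|Z|\le A_r\|D_J\|_F$.

**Lemma 3.** *If $\operatorname{dist}(\Psi,\Phi)=\varepsilon\le1$, then $\Delta\ge3\kappa^2\varepsilon^2/K$.*

*Proof.* Choose $i$ with $\|\psi_i-\phi_i\|=\varepsilon$. The squared distance from $\psi_i$ to the line $\mathbb R\phi_i$ is $\varepsilon^2-\varepsilon^4/4\ge\frac34\varepsilon^2$.

For a set $T\ni i$ of size $S+1$, write $\psi_i=\sum_{j\in T}a_j\phi_j+w$, with $w$ orthogonal to these atoms. If $j\in T\setminus i$, then $P_{T\setminus j}(\Psi)$ fixes $\psi_i$, so
$$
D_{T\setminus j}\psi_i=(\mathrm{Id}-P_{T\setminus j})\psi_i=a_j(\mathrm{Id}-P_{T\setminus j})\phi_j+w .
$$
The two summands are orthogonal. By (3), $\kappa\le1/2$ and Cauchy–Schwarz,
$$
\sum_{j\in T\setminus i}\|D_{T\setminus j}\|_F^2\ge4\kappa^2\Bigl(S\sum_{j\in T\setminus i}a_j^2+\|w\|^2\Bigr)\ge4\kappa^2\|\psi_i-a_i\phi_i\|^2\ge3\kappa^2\varepsilon^2 .
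$$
The average of the left side over $T$ is $S\,\mathbb E[\|D_J\|_F^2\mid i\in J]$. This is at most $K\Delta$, because $\mathbb P(i\in J)=S/K$. ∎

We also need to know when $J$ remains optimal. The numbers $\|P_I(\Psi)y\|$ and $\|P_I\Phi x\|$ differ by at most $\|D_I\Phi x\|+\rho_{\max}$. Hence (H3) gives
$$
\max_I\|D_I\Phi x\|\le\kappa\quad\Longrightarrow\quad f(\Psi,y)-f(\Phi,y)=Z.\tag{5}
$$
By (1) and $\|\Phi x\|\le\sqrt A$, the premise of (5) always holds when $\operatorname{dist}(\Psi,\Phi)\le\varepsilon_0$.

## 4. The finite sample theorem

**Proof of Theorem 1.** Let $\Sigma=\{\Psi\in\mathcal D:\operatorname{dist}(\Psi,\Phi)=\varepsilon\}$. By (1), $F_N$ is continuous on the compact ball of radius $\varepsilon$ about $\Phi$ in $\mathcal D$. If $F_N<F_N(\Phi)$ on $\Sigma$, then a maximiser over this ball lies off $\Sigma$ and is a local maximiser. So it suffices to bound the probability that $F_N(\Psi)\ge F_N(\Phi)$ for some $\Psi\in\Sigma$.

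Fix $\Psi\in\Sigma$. By (5), $N(F_N(\Psi)-F_N(\Phi))$ is a sum of $N$ independent copies of $Z$. Put $s=\lambda\theta^2/(4A_r^2)$, so that $|sZ|\le sA_r\le1/4$. Using $e^z\le1+z+z^2$ for $|z|\le1$, then (4), then Lemma 3, we get
$$
\mathbb Ee^{sZ}\le1-\frac{\lambda^2\theta^4\Delta}{16A_r^2}\le e^{-c},\qquad c:=\frac{\lambda^2\theta^4\kappa^2\varepsilon^2}{6KA_r^2}.
$$
By Markov's inequality,
$$
\mathbb P\bigl(F_N(\Psi)\ge F_N(\Phi)-3A_r/N\bigr)\le e^{3sA_r}e^{-cN}\le3e^{-cN}.\tag{6}
$$

Now take a maximal $(3\varepsilon/N)$-separated subset of $\Sigma$. The distance comes from a norm on $\mathbb R^{Kd}$, so comparing volumes shows that this net has at most $(1+2N/3)^{Kd}\le N^{Kd}$ points. Every point of $\Sigma$ is within $3\varepsilon/N$ of a net point. By (1) and $\varepsilon\le\theta/(2\sqrt{2S})$, moving to that net point changes $F_N$ by at most $3A_r/N$.

Thus if $F_N\ge F_N(\Phi)$ somewhere on $\Sigma$, the event in (6) occurs at a net point. This has probability at most $3N^{Kd}e^{-cN}$. ∎

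**Deduction of Theorem A.** Its hypotheses give $d\theta^2>S$ and $\kappa^2\theta^2\ge18SN^{-2q}$. Hence $N\ge18$, and $\varepsilon:=2N^{-q}/\sqrt A$ is at most $\min(\varepsilon_0,2N^{-q})$. Apply Theorem 1 with this $\varepsilon$. The exponent is
$$
cN=\frac{2N^{1-2q}\lambda^2(\kappa^2\theta^2)(d\theta^2)}{3K^2A_r^2}\ge\frac{12N^{1-4q}\lambda^2S^2}{K^2A_r^2},
$$
which exceeds the exponent in Theorem A. For the prefactor, note that $\lambda SC_S\le1-1/K\le K/4$. So the prefactor in Theorem A is at least $(2N)^{Kd}\ge3N^{Kd}$. ∎

## 5. The asymptotic theorem

**Proof of Theorem 2.** By Lemma 3, $\Delta>0$. If $\operatorname{dist}(\Psi,\Phi)\le\varepsilon_0$, then (5) and (4) give at once
$$
F(\Psi)-F(\Phi)=\mathbb EZ<0 .
$$

Now let $\operatorname{dist}(\Psi,\Phi)\le\varepsilon_1$. The quantity $f(\Psi,y)-\|P_J(\Psi)y\|^2$ is at most $A_r$, and it vanishes under the premise of (5). So (4) and a union bound give
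$$
F(\Psi)-F(\Phi)\le\sum_{I:\,D_I\ne0}\Bigl(A_r\,\mathbb P(\|D_I\Phi x\|>\kappa)-\frac{\lambda\theta^2}{2M}\|D_I\|_F^2\Bigr).\tag{7}
$$
The sum is nonempty, and we show that each term is negative.

Hoeffding's inequality says that $\mathbb P(|\sum_i\pm b_i|>t)\le2e^{-t^2/2}$ for independent uniform signs when $\sum_ib_i^2\le1$. Conditionally on the $|x_i|$, it applies to $\langle v,\Phi x\rangle=\sum_ix_i\langle v,\phi_i\rangle$ for every unit vector $v$. If $v_1,\dots,v_d$ is an orthonormal eigenbasis of $D_I$, then $\|D_I\Phi x\|\le\|D_I\|_F\max_k|\langle v_k,\Phi x\rangle|$. Therefore
$$
\mathbb P(\|D_I\Phi x\|>\kappa)\le2de^{-u},\qquad u:=\frac{\kappa^2}{2\|D_I\|_F^2}.
$$
By (1), $u\ge2\log\Lambda$, so $ue^{-u}<e^{-u/2}\le1/\Lambda$. Hence
$$
2dA_re^{-u}<\frac{2dA_r}{\Lambda u}=\frac{\lambda\theta^2}{2M}\|D_I\|_F^2 ,
$$
and every term of (7) is negative. ∎

**Deduction of Theorem B.** Since $d\le K\le M$ and $\lambda,\theta\le1\le A_r$, we have $\Lambda\le\Lambda_0^2$. Therefore
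$$
\varepsilon_1\ge\frac{\kappa\theta}{\sqrt{16S\log\Lambda_0}}>2R(\Lambda_0),
$$
and Theorem 2 applies. ∎

**Remark.** The Hoeffding step is needed only for very redundant frames. We have $\varepsilon_0\ge R(\Lambda_0)$ whenever $A\le36\log\Lambda_0$, and $\Lambda_0\ge480$ always. So for $K\le200d$, the first paragraph of the proof of Theorem 2 already gives all of Theorem B.
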